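# A Non-CM Hilbert Modular Form of Partial Weight One, by Hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a computer-free proof of the theorem of Moy and Specter that a certain space of Hilbert cusp forms of weight $[5,1]$ over $\mathbf Q(\sqrt5)$ is spanned by two non-CM eigenforms. The forms are recovered from their restrictions to a single modular curve.

## 1. Introduction

Must every Hilbert eigenform of partial weight one come from a Hecke character of a CM field? Moy and Specter [MS] showed that the answer is no by finding a counterexample over $\mathbf Q(\sqrt5)$. Their proof, the only one we know of, is a machine computation. This note proves their theorem in full without computing any space of Hilbert modular forms.

### 1.1. The Computation

The argument of [MS] adapts Schaeffer's Hecke stability method. It finds a candidate among the quotients of forms of weight $[6,2]$ by an Eisenstein series. Holomorphy is then certified by cubing the candidate, which requires Fourier expansions of bases of two further spaces, of dimensions 56 and 356, obtained with Dembélé's algorithm.

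We restrict instead to the zero locus of a form of weight $[4,4]$. This locus consists of a modular curve and its Atkin–Lehner image, which cross over $j=0$. The obstruction to extending a form from it is again a form of partial weight one. So a nonzero form on the locus proves existence, *whether or not it extends*. Such forms are described by covariants of the Klein quartic, evaluated at the point $(1:\omega:\omega^2)$. Existence comes down to a table of sixteen values, and the upper bound to two linear systems in seven unknowns. The whole calculation is contained in the text.

Several ingredients are borrowed. Restricting to the diagonal and dividing goes back to Gundlach [G]. The treatment of harmonic forms is that of Matsushima–Shimura [MSh] and Harris [H]. Serre duality is used as in Borcherds [B], and the kernels in Lemma 2.2 are the usual ones on the finite upper half-plane [T].

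**Main Theorem** (Moy–Specter). *Let $\chi$ be the ray class character of $\mathbf Q(\sqrt5)$ of order 6 and conductor $7\infty_1\infty_2$ with $\chi(2)=(-1+\sqrt{-3})/2$, and put $H=\mathbf Q(\sqrt5,\chi)$. Then $S_{[5,1]}(\Gamma_0(14),\chi)$ has dimension two and a basis with coefficients in $H$. It is spanned by two conjugate eigenforms with coefficient field $H(\sqrt{-19})$, and neither has CM.*

**Remark 1.1.** The trial solution in §3 was found with the help of the table in [MS]. Its verification uses nothing from that paper.

## 2. Hilbert Modular Forms

Put $\phi=(1+\sqrt5)/2$, $\mathcal O=\mathbf Z[\phi]$, $\mathbf F=\mathcal O/7$, $s=\sqrt{-3}$, $\omega=(-1+s)/2$ and $\zeta=e^{2\pi i/7}$. Let $\chi_0$ be the odd character mod 7 with $\chi_0(2)=\omega$, and set $\nu=\chi_0^2$, $\ell=\chi_0^3$. From now on $\chi=\chi_0\circ N$. This is the conjugate of the character in the theorem, and conjugating Fourier coefficients exchanges the two cases. We take $\Gamma_0(\mathfrak n)\subset\mathrm{SL}_2(\mathcal O)$ and write $\mathcal S=S_{[5,1]}(\Gamma_0(14),\chi)$.

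We use the following standard facts [vdG, Sh].

* A holomorphic function with the transformation law of a non-parallel weight is a cusp form. It is zero if one weight is negative.
* New subspaces have bases of normalized newforms. In weight $[5,1]$ their coefficients are multiplicative, and for $\mathfrak p$ prime to the level
$$\overline{c(\mathfrak p)}=\bar\chi(\mathfrak p)c(\mathfrak p),\quad c(\mathfrak p^2)=c(\mathfrak p)^2-\chi(\mathfrak p)N\mathfrak p^4,\quad |c(\mathfrak p)|\le N\mathfrak p^{5/2}+N\mathfrak p^{3/2}.\tag{1}$$
* $\mathrm{Aut}(\mathbf C/H)$ acts on $\mathcal S$ through Fourier coefficients and permutes the newforms.
* There is a form $s_5$ of weight $[5,5]$ and level one whose divisor is the sum of the translates of the diagonal [G].

### 2.1. Fourier Expansions

Write $f\in\mathcal S$ as $\sum A(\beta)\exp(2\pi i\,\mathrm{Tr}(\beta z/\sqrt5))$, summed over $\beta=(x+n\sqrt5)/2\in\mathcal O$ with $|x|<n\sqrt5$. We abbreviate $\beta$ to $(x,n)$. For a newform, $A(\beta)=c(\beta)/\beta_2^2$, where $\beta_2$ is the conjugate of $\beta$.

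For $7\nmid\beta$ let $N=(5n^2-x^2)/4$. Put $\vartheta(\beta)=\nu(N)$ if $N$ is a square mod 7, and $\vartheta(\beta)=s\nu(N)$ otherwise. Set $R=A/\vartheta$. Then $R(\phi^2\beta)=\phi^4R(\beta)$. Hence the coefficients with $n\le6$ are described by 21 numbers, the *initial data*:
$$R(\pm n,n)=\phi^{\pm2}r_n,\quad R(0,n)=d_n,\quad R(\pm1,3)=a\phi^{\pm4}+b\phi^{\mp2},\quad R(\pm x,n)=\tfrac12(t_N\pm\sqrt5\,\delta_N).$$
The last formula is for $(x,n)=(2,4),(3,5),(1,5),(4,6),(2,6)$, where $N=19,29,31,41,44$.

### 2.2. Hecke Operators

Let $V$ be the 50-dimensional space of families $\xi=(\xi_v)$, indexed by nonzero rows $v\in\mathbf F^2$, with $\xi_{uv}=\bar\chi(u)\xi_v$. We identify $f\in\mathcal S$ with the $V$-valued form satisfying
$$f_v|\gamma=f_{v\gamma}\quad(\gamma\in\Gamma_0(2)),\qquad f_{(1,j)}(z)=f((z+j)/7).$$
Put $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, $T^c=\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)$, $W=\frac1{\sqrt2}\left(\begin{smallmatrix}0&-1\\2&0\end{smallmatrix}\right)$ and $\Gamma^+=\langle\Gamma_0(2),W\rangle$. We reduce mod 7 by sending $\sqrt2$ to 3. Then $\mathcal S=\mathcal S^+\oplus\mathcal S^-$, where $\mathcal S^\varepsilon$ is defined by
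$$f_v|W=-\varepsilon f_{vW}.$$

Suppose that there are no forms of level 7. Then the trace to level 7 vanishes. Computing it with the representatives $1$ and $ST^{7j}$ ($j\in\mathcal O/2$), and using $S=W\,\mathrm{diag}(1/\sqrt2,\sqrt2)$, shows that $U_2=2\varepsilon\omega$ on $\mathcal S^\varepsilon$. That is,
$$R(2\beta)=2\varepsilon R(\beta).\tag2$$

### 2.3. Eisenstein Series of Weight Two

Let $M=\frac1{\sqrt2}\left(\begin{smallmatrix}1&\phi\\0&2\end{smallmatrix}\right)$, and let $C\subset\mathbf H^2$ be the image of the diagonal under $M$. We have $WM=\left(\begin{smallmatrix}0&-1\\1&\phi\end{smallmatrix}\right)$. The stabilizer of $C$ in $\Gamma_0(2)$ is $M\Gamma^2M^{-1}$, where $\Gamma^2$ has index two in $\mathrm{SL}_2(\mathbf Z)$. Recall that $\Gamma^2$ has one cusp, $M_4(\Gamma^2)=\mathbf CE_4$ and $S_6(\Gamma^2)=\mathbf C\eta^{12}$.

Let $g_2$ be the Eisenstein series of weight $[2,2]$ and level one. Put $\mathcal E=g_2(z)-g_2(2z)$ and $\mathcal E'=\mathcal E|W$. At $\infty$ the first vanishes and the second does not.

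**Lemma 2.1.** *The divisor of $\mathcal E$ is $\Gamma_0(2)C$, and it is smooth and reduced. The divisor of $\mathcal E'$ meets $C$ transversally, exactly in $M(\mathrm{SL}_2(\mathbf Z)\omega)$.*

*Proof.* The restriction of $\mathcal E$ to $C$ is a cusp form of weight 4, hence zero. So $\mathcal E'|WM$ and $\mathcal E'|WMT$ vanish on the diagonal. The product of the five conjugates of $\mathcal E'$ under $\mathrm{SL}_2(\mathcal O)$ is therefore divisible by $s_5^2$, and the quotient has weight zero. This determines both divisors.

The normal derivative of $\mathcal E$ along $C$ is a nonzero multiple of $\eta^{12}$, so it has no zeros. The restriction of $\mathcal E'$ to $C$ is a nonzero multiple of $E_4$. ∎

For $\xi\in V$ define coordinates $\xi(\mu)$, for $\mu=(x,n)\in\mathbf F^\times$, by
$$\xi_{(1,j_0+j_1\sqrt5)}=\xi^0+\sum_\mu\vartheta(\mu)\xi(\mu)\zeta^{nj_0+xj_1}.$$
The remaining coordinates $\xi^0$ and $\xi_{(0,1)}$ describe the space $V_0$ of vectors fixed by all $T^c$. For $n\ne0$ put
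$$e_0=\xi(0,n),\qquad e_y=\xi(yn,n)+\xi(-yn,n),\qquad o_y=\xi(yn,n)-\xi(-yn,n)\qquad(y=1,2,3).$$

The *restriction* of $f$ is $g_v(\tau)=(f_{vM^{-1}}|M)(\tau,\tau)$, a $V$-valued cusp form of weight 6 for $\Gamma^2$. Put $p=e^{2\pi i\tau/7}$. Replacing $M$ by $T^{3\phi}M$ does not change $g$, and shows that, up to a constant which we drop,
$$g(\mu)=\sum_{\beta\equiv2\mu}(-1)^{(x+n)/2}R(\beta)\,p^{n/2}.$$
Write $g=g_e+g_o$ according to the parity of $n$. Then $g_e$ and $g_o/\eta^{12}$ are equivariant for $\mathrm{SL}_2(\mathbf Z)$, of weights 6 and 0.

Table 1 lists the coefficient of $p^{n/2}$. In it $\hat t=(7t-15\delta)/2$ and $\hat\delta=(3t-7\delta)/2$. *A factor $\sqrt5$ has been removed from $e$ for odd $n$, and from $o$ for even $n$.*

**Table 1.**

| $n$ | $(e_0,e_1,e_2,e_3)$ | $(o_1,o_2,o_3)$ |
|---|---|---|
| 1 | $0,\ -r_1,\ 0,\ 0$ | $-3r_1,\ 0,\ 0$ |
| 2 | $-d_2,\ 3r_2,\ -18r_1,\ 0$ | $r_2,\ -8r_1,\ 0$ |
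| 3 | $0,\ -r_3,\ 3a-b,\ 3d_2$ | $-3r_3,\ -7a-3b,\ -7d_2$ |
| 4 | $d_4,\ 3r_4,\ 18r_2-2a-18b,\ -t_{19}$ | $r_4,\ 8r_2+8b,\ \delta_{19}$ |
| 5 | $\hat\delta_{19},\ -r_5-21a-b,\ \delta_{29}+55r_1,\ -\delta_{31}$ | $47a+3b-3r_5,\ t_{29}-123r_1,\ -t_{31}$ |
| 6 | $-d_6,\ 3r_6-\hat t_{29},\ t_{44}-18r_3,\ 7d_4-t_{41}$ | $r_6+\hat\delta_{29},\ -\delta_{44}-8r_3,\ -\delta_{41}-3d_4$ |

### 2.4. Forms on the Klein Quartic

We recall Klein's model of $X(7)$ from [K, E]. Put
$$\Phi_4=X^3Y+Y^3Z+Z^3X,\qquad\Phi_6=XY^5+YZ^5+ZX^5-5X^2Y^2Z^2.$$
There is a basis $\mathbf z$ of $S_2(\Gamma(7))$ with leading terms $(-p^4,p^2,p)$ and $\Phi_4(\mathbf z)=0$. It transforms by a representation $\mathbf 3$ of $\mathrm{PSL}_2(\mathbf F_7)$ that preserves $\Phi_4$ and $\Phi_6$. The element $T$ acts diagonally, $\mathrm{diag}(2,4)$ permutes the coordinates cyclically, and $S$ acts by
$$\sigma=\begin{pmatrix}\sigma_1&\sigma_2&\sigma_4\\\sigma_2&\sigma_4&\sigma_1\\\sigma_4&\sigma_1&\sigma_2\end{pmatrix},\qquad\sigma_m=\frac{\zeta^{-m}-\zeta^m}{\sqrt{-7}}.$$

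We realize $\mathbf 6$ as the symmetric matrices in $\bar{\mathbf 3}\otimes\bar{\mathbf 3}$, and $\mathbf 8$ as the matrices $\mathbf 3\otimes\bar{\mathbf 3}$ modulo scalars. For $m\neq0$, let $F_m$ be the entry on which $T$ acts by $\zeta^m$. In $\mathbf 3$ the index $m$ is a square, and in $\bar{\mathbf 3}$ a non-square. We realize $\mathbf 7$ as the functions of mean zero on $\mathbf P^1(\mathbf F_7)$. Its coordinates $F_m$, $m\in\mathbf F_7$, are the $T$-eigencomponents of evaluation at the point fixed by the lower triangular group.

The invariant pairings are $\sum_{m\ne0} F_mF'_{-m}$, plus $8F_0F_0'$ for $\mathbf 7$, and plus a term in the diagonal entries for $\mathbf 8$.

**Lemma 2.2.** *Under $\mathrm{SL}_2(\mathbf F_7)$ we have $V=\mathbf 1+\mathbf 3+\bar{\mathbf 3}+2\cdot\mathbf 6+\mathbf 7+3\cdot\mathbf 8$. For $n\neq0$, the coordinates $F_n$ of the projections are*
$$\begin{aligned}
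\pi_3&=6e_0+2e_1+e_2+3e_3,&\pi_7&=2e_0-e_2-e_3,\\
\pi_8&=-e_0-e_2+2e_3,&\pi_8'&=-3e_0+2e_1-e_2,\qquad\pi_8''=\ell(n)(o_1+o_2+o_3),
\end{aligned}$$
$$(\pi_6,\pi_6')=\begin{cases}(o_1-3o_3,\ o_2-3o_3)&\ell(n)=1,\\(o_2-2o_1+3o_3,\ 2o_2-2o_1)&\ell(n)=-1.\end{cases}$$
*Here $\pi_3$ serves for both $\mathbf 3$ and $\bar{\mathbf 3}$. At $n=0$ we have $\pi_7=-\frac12\sum_{x\neq0}\xi(x,0)$ and $\pi_1=\sum_{x\ne0}\ell(x)\xi(x,0)$.*

*Proof.* Write $j=j_0+j_1\sqrt5$. The coordinates $\xi_{(1,j)}$ with $j_1=0$, together with $\xi_{(0,1)}$, give a principal series $\mathbf 8$. The 42 coordinates $\chi_0(j_1)\xi_{(1,j)}$ with $j_1\ne0$ are permuted transitively, with cyclic stabilizer of order four in $\mathrm{PSL}_2(\mathbf F_7)$. Frobenius reciprocity gives the decomposition. The sum of the 42 coordinates is a multiple of $\pi_1$.

*Types 7 and 8.* The functional $\xi_{(1,0)}$ is an eigenvector for the lower triangular group. So is $\sum_j\chi_0(j_1)\lambda(j_1/Nj)\xi_{(1,j)}$, for any character $\lambda$ mod 7. Substituting $j_0=yj_1$ shows that the latter gives $\vartheta(\mu)\xi(\mu)$ a weight proportional to
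$$\sum_y\bar\lambda(y^2-5)\,(\bar\chi_0\lambda)(ny+x).$$
When $\lambda=\chi_0$, the last factor is to be read as $6$ at zero and $-1$ elsewhere.

For $\lambda=\ell$ we obtain a multiple of $\sum_n\pi_7(n)$. For $\xi_{(1,0)}$, $\lambda=\chi_0$ and $\lambda=\bar\nu$, the terms with $n\ne0$ have the form $\sum\bar\nu(n)\pi(n)$. Up to scalars, $\pi$ is respectively $\pi_8'+s\pi_8$, a combination of this with $\pi_8'-s\pi_8$, and $\pi_8''$. On $\mathbf 8$, the corresponding eigenfunctional is the trace against $\sigma D\sigma$ for a diagonal matrix $D$. This matrix is symmetric, so the off-diagonal part of the functional is a multiple of $\sum\bar\nu(n)F_n$, as required.

*Type 6.* The element $S$ fixes $j=2\sqrt5$. The matrix $1+\sigma$ has rank one and is fixed by the centralizer of $S$. We may view it in $\mathrm{Sym}^2\bar{\mathbf 3}$, or in $\mathrm{Sym}^2\mathbf 3$, which $\frac13\mathrm{Hess}\,\Phi_4$ identifies with $\mathbf 6$. This gives two vectors with, for square $m$,
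$$(F_m,F_{-m})=(\sigma_{2m},\,1+\sigma_m)\quad\text{and}\quad(1+\sigma_m,\,2\sigma_{2m}).$$
Summing the translates of either against the 42 coordinates gives a map $V\to\mathbf 6$. The weight of $\vartheta(\mu)\xi(\mu)$ in its $n$-th coordinate is proportional to $\sum\chi_0(u)\sigma_{ux}F_{4un}$, summed over $u=1,2,4$. Up to one common Gauss sum,
$$\sum\chi_0(u)\sigma_{ux}\sigma_{uc}=\nu(x-c)-\nu(x+c),\qquad\sum\chi_0(u)\sigma_{ux}=(2\omega^2-1)\bar\chi_0(x).$$
The two maps are therefore $-\omega^2\pi_6+(\omega^2-1)\pi_6'$ and $-2\pi_6+(2-\omega^2)\pi_6'$, which are independent.

*Type 3.* For each $n\ne0$, the functional $\pi_3$ is orthogonal to the other six, for the Hermitian form in which the coordinates $\vartheta(\mu)\xi(\mu)$ are orthonormal. So it defines the remaining summands. ∎

The matrix $\gamma=\left(\begin{smallmatrix}-1&-1\\1&0\end{smallmatrix}\right)$ fixes $\omega$, with automorphy factor $\omega$. Choose $\gamma_1\in\mathrm{SL}_2(\mathbf Z)$ with $\gamma_1\gamma\gamma_1^{-1}\equiv\mathrm{diag}(2,4)\pmod 7$, and put $\tau_0=\gamma_1\omega$. The value at $\tau_0$ of an equivariant function of weight zero is fixed by $\mathrm{diag}(2,4)$. Hence its coordinates $F_m$ take one value $F_+$ on squares and one value $F_-$ on non-squares, and in type 8 its diagonal part vanishes.

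Put $\mathbf v=\mathbf z/\eta^4$, so that $\Phi_6(\mathbf v)=1$. At $\mathbf v$ define
$$\mathbf u=\nabla\Phi_4,\quad\mathbf u'=\nabla\Phi_6,\quad\mathsf K=\tfrac15\mathrm{Hess}\,\Phi_6,\quad\mathbf w=6(\mathrm{Hess}\,\Phi_4)^{-1}\mathbf u'.$$
These are holomorphic, since $\det\mathrm{Hess}\,\Phi_4=-54\Phi_6$. Up to factors $1+O(p^7)$ in each entry,
$$\mathbf v=p^{-1/6}(-p^3,p,1),\quad\mathbf u=p^{-1/2}(1,3p^2,-2p^3),\quad\mathbf u'=p^{-5/6}(11p^5,1,5p),\quad\mathbf w=p^{-3/2}(9p^2,1,39p^6).$$
The stabilizer of $\tau_0$ forces $\mathbf v(\tau_0)=c(1,\omega,\omega^2)$, with $c^{-3}=\pm(1+3\omega)$. Only covariants of even degree will occur, so we may take the sign $+$. Then at $\tau_0$
$$\mathbf u=(1,1,1),\qquad\mathbf u'=2c^{-1}(1,\omega^2,\omega),\qquad\mathbf w=(4,4,4).$$

For type 7 we use the $\Gamma^0(7)$-invariant function $h=p^{-1}-4+2p+\cdots$. It is the square of
$$-7(XYZ)\circ\sigma=XYZ-(X^3+Y^3+Z^3)+(X^2Y+Y^2Z+Z^2X)+2(XY^2+YZ^2+ZX^2).$$
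At $\tau_0$ we find $h=-(13+3s)/2$ and $49(XYZ)^2=-(13-3s)/2$. The other six conjugates of $h$ are roots of $h^2+5h+1$. A polynomial in $h$ defines a function of type 7 once the mean of its eight conjugates is subtracted.

Substituting these expansions and values gives Table 2. Here $\partial_{\mathbf w}$ is the derivative in the direction $\mathbf w$.

**Table 2.** Equivariant functions of weight zero.

| Type | Function | Coefficients of $p^{-3},p^{-2},p^{-1}$ | $(F_+,F_-;F_0)$ at $\tau_0$ |
|---|---|---|---|
| $3$ | $\mathbf u'\times\mathsf K\mathbf w$ | $1,0,0$ | $F_+=-8s$ |
| $\bar3$ | $\mathsf K(\mathbf u\times\mathbf u')$ | $0,1,-1$ | $F_-=-2s$ |
| 6 | $\mathbf u\otimes\mathbf u$ | $0,0,1$ | $(1,1)$ |
| 6 | $\frac14\partial_{\mathbf w}\mathsf K$ | $0,1,-1$ | $(0,-4)$ |
| 6 | $E_4\eta^{-8}\mathsf K$ | $1,4,-2$ | $0$ |
| 8 | $\mathbf v\otimes\mathbf u'$ | $0,0,1$ | $(2\omega^2,2\omega)$ |
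| 8 | $\mathbf w\otimes\mathbf u$ | $0,1,0$ | $(4,4)$ |
| 8 | $E_4\eta^{-8}\mathbf v\otimes\mathbf u$ | $1,1,3$ | $0$ |
| 7 | $h$ | $0,0,1$ | $\frac17(2s-4,\,-5s-4;\,3-\frac32s)$ |
| 7 | $h^2+5h+1$ | $0,1,-3$ | $\frac17(4+12s,\,4+12s;\,12s-3)$ |
| 7 | $h^3+5h^2+h$ | $1,-7,15$ | $(4-12s,\,4-12s;\,-3-12s)$ |

With the constants, these span all equivariant functions that are holomorphic on $\mathbf H$ and have a pole of order at most three in $p$. Indeed, the only missing polar part is $p^{-1}$ in type $\bar{\mathbf 3}$. A function with that polar part would pair with $\mathbf z$ to give a form of weight two and level one with nonzero constant term, which is impossible.

Now put
$$G_e=-24s\,(g_e/E_6)(\tau_0),\qquad G_o=(g_o/\eta^{12})(\tau_0).$$
For a projection $\pi$, let $k_n$ be its value on row $n$ of Table 1. The removed factor $\sqrt5$ is also removed from the values below.

**Proposition 2.3.** *Initial data are the first coefficients of a $V$-valued cusp form $g$ of weight 6 for $\Gamma^2$ if and only if they satisfy the six conditions*
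$$k_5=-k_3\ \ (\pi_3),\qquad k_6=2k_2-4k_4\ \ (\pi_6,\pi_6'),\qquad k_6=-3k_2-k_4\ \ (\pi_8,\pi_8',\pi_8'').\tag3$$
*The form $g$ is then determined by $\pi_1(G_o)$, which is arbitrary. We have $\pi_1(G_e)=0$, and the other projections are as follows, where $K=(6k_2-k_6)/7$ and $L=-(2k_3+k_5)/7$.*

| Type | $G_e$ | $G_o$ |
|---|---|---|
| $3,\bar 3$ | $(4k_4-4k_2,\ k_6)$ | $(-8sk_1,\ -2sk_3)$ |
| 6 | $2s(k_4-k_2,\ -3k_2-k_4)$ | $(k_5+k_3-2k_1,\ k_5-3k_3+14k_1)$ |
| 8 | $F_\pm=-sk_4\mp(4k_2+k_4)$ | $F_\pm=4k_3-k_5-k_1\mp s(k_5-3k_1)$ |
| 7, $F_+$ | $8k_2+(2s-4)K$ | $4L+2s(k_3-L)$ |
| 7, $F_-$ | $-2k_2-2k_4+(2s+3)K$ | $4L+s(k_3+5L)$ |
| 7, $F_0$ | $3k_2-k_4-\frac12(1+3s)K$ | $-3L+\frac32s(k_3+L)$ |

*Proof.* In each type, $g_o/\eta^{12}$ has polar part $k_1p^{-3}+k_3p^{-2}+k_5p^{-1}$, with $k_1=0$ in type 7. So Table 2 gives the first condition and the formulas for $G_o$.

Let $F$ be a function in Table 2, with polar part $\sum c_mp^{-m}$. Then $\langle g_e,F\rangle$ is a holomorphic form of weight 6 and level one, so it equals $(\sum c_mk_{2m})E_6$. Thus
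$$\langle G_e,F(\tau_0)\rangle=-24s\sum c_mk_{2m}.$$
This gives the other five conditions and the formulas for $G_e$.

Conversely, by Serre duality, $k_2p+k_4p^2+k_6p^3$ begins a cusp form of weight 6 if its pairing with every form $F$ of weight $-4$ and pole order at most three has zero constant term. For such an $F$, the function $E_4F$ lies in the span of Table 2 and the constants, and vanishes at $\tau_0$. So the five conditions suffice.

Finally, $g_e$ is unique. A nonzero form of weight 6 on $X(7)$ has 84 zeros, so it cannot vanish to order four at all 24 cusps. ∎

### 2.5. Gluing

Both $G_e$ and $G_o$ are fixed by $\mathrm{diag}(2,4)$. So their $V_0$-components vanish, and they are functions on the sixteen classes of $\mathbf F^\times/\{1,2,4\}$. Let $[y]^\pm$ be the class of $\pm(y,1)$, and $[\infty]^\pm$ that of $\pm(1,0)$.

Using parity in $x$, define
$$P=G_e^{\rm even}+G_o^{\rm odd},\qquad\sqrt5\,Q=G_o^{\rm even}+G_e^{\rm odd}.$$
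Proposition 2.3 lists exactly the projections of $P$ and $Q$. The involution $(x,n)^*=(-2x-n,\,3x+2n)$ is multiplication by $-\phi^2$ followed by $x\mapsto-x$. It fixes $[2]^\pm$ and interchanges
$$[-1]^+\leftrightarrow[-1]^-,\qquad[1]^\pm\leftrightarrow[-2]^\mp,\qquad[0]^\pm\leftrightarrow[3]^\pm,\qquad[-3]^\pm\leftrightarrow[\infty]^\mp.$$

Let $\mathcal Z=\Gamma^+C$, the divisor of $\mathcal E\mathcal E'$. The transformation rules of $\mathcal S^\varepsilon$ carry any form $g$ as in Proposition 2.3 to every component of $\mathcal Z$.

**Lemma 2.4.** *Put $c_+=5$ and $c_-=-1/3$. The resulting functions agree at the crossings of $\mathcal Z$ if and only if, for all $\mu$,*
$$\begin{aligned}
\Sigma(\mu)&:=P(\mu)+P(\mu^*)-c_\varepsilon s\,\big(Q(\mu)+Q(\mu^*)\big)=0,\\
\Delta(\mu)&:=P(\mu)-P(\mu^*)-c_{-\varepsilon}s\,\big(Q(\mu)-Q(\mu^*)\big)=0.
\end{aligned}\tag4$$

*Proof.* Modulo $\Gamma^2$, the crossings on $C$ are $\tau=\omega$ and $\tau=\omega+1$. They are identified by
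$$M^{-1}T^\phi WM=T\varrho,\qquad\varrho=(\phi+\gamma)/\sqrt2.$$
At $(\omega,\omega)$ the automorphy factors of $\varrho$ are $(s\pm\sqrt5)/2\sqrt2$. In weight $[5,1]$ they contribute $-\kappa$, where $\kappa=(-7+s\sqrt5)/8$. The condition is therefore
$$(g_e-g_o)_v(\omega)=\varepsilon\kappa\,(g_e+g_o)_{v\varrho}(\omega).$$

We have $E_6(\omega)/\eta^{12}(\omega)=24s$: its square is $j-1728$, and the $q$-expansions give the sign. Divide by $\eta^{12}(\omega)$ and move to $\tau_0$. There $\varrho$ becomes $\mathrm{diag}(\alpha,\alpha^{-1})$ with $\alpha=(\phi+2)/3\in\mathbf F$. Since $\chi(\alpha)=-1$ and $\alpha^2=-\phi^2$, the condition reads
$$(G_o+G_e)(\mu)=\varepsilon\kappa\,(G_o-G_e)(-\phi^2\mu).$$
Equivalently, $(P+\sqrt5Q)(\mu)=\varepsilon\kappa(-P+\sqrt5Q)(\mu^*)$. Add and subtract the equations for $\mu$ and $\mu^*$, and use $(\kappa-1)/(\kappa+1)=s\sqrt5$. ∎

### 2.6. The Criterion

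**Proposition 2.5.**

(i) *The initial data of $f\in\mathcal S$ satisfy (3). If $f\in\mathcal S^\varepsilon$, then (4) also holds, and the initial data determine $f$.*

(ii) *If nonzero initial data satisfy (3), and satisfy (4) for some $\varepsilon$ and some value of $\pi_1(G_o)$, then $\mathcal S\ne0$.*

*Proof.* (i) Only the last claim remains. If the data vanish, then $G_e=0$ and $G_o$ is supported on $[\infty]^\pm$. Hence $G_o=0$ by (4), and $g=0$. Then $f/\mathcal E$ is holomorphic of weight $[3,-1]$, so $f=0$.

(ii) The data give a nonzero equivariant holomorphic function on $\mathcal Z$. Near any point of $\mathcal Z$ it has a holomorphic extension, which we make equivariant by averaging over the stabilizer.

It also extends near the unique cusp of $\Gamma^+$. There $\mathcal Z$ consists of the translates of the end of $C$. Summing a Fourier term over its $\phi^2$-orbit gives a function equivariant for the stabilizer of the cusp. Subtracting the orbit sums prescribed by the initial data, we may assume that $g$ has only terms with $n\ge7$.

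Every such term is the leading term of the restriction of a combination of orbit sums. Indeed, an index with $|x|<n$ is the only member of its orbit with minimal $n$. These indices cover every class of $x$ mod 7, except $x\equiv0$ when $n=7$. In that case the indices $(\pm7,7)$ together contribute the nonzero scalar $\phi^{-2}-\phi^2$ on $V_0$.

The scalar orbit sum of $\exp(2\pi i(z_1+z_2))$, of weight zero, restricts to a series $\varsigma=-p^7+\cdots$. The germs with $n\ge7$ form a finite module over the ring of convergent power series in $\varsigma$, and the extendable germs form a submodule. By Nakayama's lemma, all of them extend.

Patch these local extensions with a partition of unity. We obtain a smooth equivariant extension $\tilde f$ with $\bar\partial\tilde f=\mathcal E\mathcal E'\alpha$. Here $\alpha$ is a smooth $\bar\partial$-closed $(0,1)$-form of weight $[1,-3]$, compactly supported modulo $\Gamma^+$.

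For a compactly supported function $\varphi$ of this weight, the Maass lowering and raising operators in $z_2$ satisfy
$$\|L_2\varphi\|^2=\|R_2\varphi\|^2+3\|\varphi\|^2.\tag5$$
So $\bar\partial$ is bounded below on functions and has closed range in $L^2$. Orthogonal projection gives $\alpha=\bar\partial\varphi+\theta$, with $\theta=\theta_1d\bar z_1+\theta_2d\bar z_2$ square-integrable and harmonic.

If $\theta=0$, then $\varphi$ is smooth and $\tilde f-\mathcal E\mathcal E'\varphi$ is holomorphic. It is nonzero on $\mathcal Z$, so $\mathcal S\neq0$.

Suppose that $\theta\ne0$. The metric is complete and locally a product, so each of the two nonnegative partial Laplacians kills each component of $\theta$. Hence $\theta_1$ is holomorphic in $z_2$, and it vanishes by (5). The function $\Theta=(\mathrm{Im}\,z_2)^{-3}\theta_2$ is then nonzero, holomorphic of weight 1 in $z_1$, and antiholomorphic of weight 5 in $z_2$.

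Since the conjugate $\phi_2$ of $\phi$ is negative, $\Theta_{(1,0)}(7\phi z_1,7\phi_2\bar z_2)$ is a nonzero holomorphic form of weight $[1,5]$, level 14 and character $\chi$. The level and character are Galois invariant, so interchanging the variables gives a nonzero element of $\mathcal S$. ∎

## 3. A non CM form

**Theorem 3.1.** *The space $\mathcal S$ is spanned by two newforms, with*
$$c(2)=8\omega,\qquad c(\sqrt5)=5s\omega^2d,\qquad d=\tfrac12(-3\pm\sqrt{57}).$$
*They have coefficient field $H(\sqrt{-19})$, are conjugate over $H$, and do not have CM. Moreover, $\mathcal S$ has a basis over $H$.*

*Proof.* **Existence.** Take
$$(r_1,\dots,r_6)=(0,0,-2,0,9,-4),\qquad(d_2,d_4,d_6)=(1,2,7),\qquad(a,b)=(0,-1),$$
and $(t_N,\delta_N)=(4,2),(-9,-1),(-5,-3),(-10,0),(-6,2)$ for $N=19,29,31,41,44$. Table 1, Lemma 2.2 and Proposition 2.3 give Table 3, in which (3) visibly holds.

**Table 3.**

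| | $k_2,k_4,k_6$ | $G_e$ | $k_1,k_3,k_5$ | $G_o$ |
|---|---|---|---|---|
| $\pi_3$ | $-6,18,84$ | $(96,84)$ | $0,14,-14$ | $(0,-28s)$ |
| $\pi_7$ | $-2,-10,-68$ | $(16s\mp48;\,-12s)$ | $0,-4,-4$ | $\frac17(48-80s,\,48+32s;\,-36-24s)$ |
| $\pi_8$ | $1,-28,25$ | $28s\pm24$ | $0,5,8$ | $12\mp8s$ |
| $\pi_8'$ | $3,-24,15$ | $24s\pm12$ | $0,3,-12$ | $24\pm12s$ |
| $\pi_8''$ | $0,-6,6$ | $6s\pm6$ | $0,-2,34$ | $-42\mp34s$ |
| $\pi_6$ | $0,-6,24$ | $\mp12s$ | $0,-30,66$ | $(36,156)$ |
| $\pi_6'$ | $0,-14,56$ | $\mp28s$ | $0,-6,42$ | $(36,60)$ |

Choose $\pi_1(G_o)=-144$. Then $P$ and $Q$ are as in Table 4; one checks this by applying the projections of Lemma 2.2 to its entries.

**Table 4.**

| $\mu$ | $\frac72P$ | $\frac72Q$ | $\mu^*$ | $\frac72P$ | $\frac72Q$ |
|---|---|---|---|---|---|
| $[2]^\pm$ | $15-60s$ | $-12-s$ | $[2]^\pm$ | $15-60s$ | $-12-s$ |
| $[-1]^+$ | $45+30s$ | $6-3s$ | $[-1]^-$ | $45+30s$ | $6-3s$ |
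| $[1]^+$ | $-21s$ | $15+24s$ | $[-2]^-$ | $-45-9s$ | $-21-21s$ |
| $[1]^-$ | $-21s$ | $15-32s$ | $[-2]^+$ | $60-9s$ | $-21+28s$ |
| $[0]^+$ | $-9+s$ | $-3-9s$ | $[3]^+$ | $9-s$ | $3+9s$ |
| $[0]^-$ | $54+s$ | $-3-2s$ | $[3]^-$ | $51-s$ | $3-5s$ |
| $[-3]^+$ | $66+16s$ | $-14s$ | $[\infty]^-$ | $84+14s$ | $6+4s$ |
| $[-3]^-$ | $-81+16s$ | $7s$ | $[\infty]^+$ | $-84+14s$ | $6+4s$ |

In each row, the sum of the $P$'s is $5s$ times the sum of the $Q$'s, and the difference of the $Q$'s is $s$ times the difference of the $P$'s. This is (4) with $\varepsilon=+1$. By Proposition 2.5, $\mathcal S\ne0$.

**There are no oldforms.** Let $f$ be a newform of level 7. For $f(2z)$, only $r_2,r_4,r_6,d_4,t_{44},\delta_{44}$ can be nonzero, and $r_2\neq0$. The conditions (3) give
$$r_6=9r_2+r_4,\qquad3d_4=r_4-9r_2,\qquad t_{44}=13d_4-18r_2=6r_6+6r_4-3d_4.$$
Hence $r_4=-18r_2$, so $|c(2)|=72$. This exceeds the bound $40$ in (1). Thus $\mathcal S$ is spanned by newforms of level 14, and (2) holds.

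**The newforms.** Let $f\in\mathcal S^\varepsilon$ be a newform, and put $d=d_2$. Then $r_1=1$, and by (1) and (2) all the initial data are real. Equation (2) expresses $r_2,r_4,r_6,d_4,t_{44},\delta_{44}$ in terms of the others. Three of the conditions (3) determine $t_{41},\delta_{41},\delta_{31}$. The other three give
$$\begin{aligned}
3\delta_{19}&=12+14\varepsilon-8r_3-6\varepsilon a+(8+2\varepsilon)b,\\
3t_{29}&=8\varepsilon-32+(16-4\varepsilon)r_3+12\varepsilon a-4\varepsilon b+7\delta_{29},\\
9d_6&=56\varepsilon-458+(18\varepsilon-27)d+(58-64\varepsilon)r_3+(126\varepsilon-6)a-(10\varepsilon+54)b+4\delta_{29}.
\end{aligned}$$

Write $\Sigma_y=\Sigma([y]^+)+\Sigma([y]^-)$, and similarly $\Delta_y$. To expand these, use Proposition 2.3 and invert the formulas of Lemma 2.2:
$$42e_0=3(\pi_3-\pi_8')+7\pi_7-\pi_8,\qquad14e_1=2\pi_3+5\pi_8'-3\pi_8,$$
$$14e_2=\pi_3-\pi_8'-7\pi_7-5\pi_8,\qquad3e_3=3e_0+\pi_8-\pi_7,\qquad7o_3=\ell(n)\pi_8''-\pi-\pi'.$$
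Here $\pi=o_1-3o_3$ and $\pi'=o_2-3o_3$. The pair $(\pi,\pi')$ is $(\pi_6,\pi_6')$ on squares and $(\frac12\pi_6'-\pi_6,\ \pi_6'-\pi_6)$ on non-squares.

The equation $\mathrm{Im}\,\Sigma_{-1}=0$ gives
$$\begin{aligned}
3t_{31}&=-301-237d-118r_3+785a+253b+3t_{19}+26r_5+7\delta_{29}&&(\varepsilon=+1),\\
9t_{31}&=-867+81d+86r_3+255a+51b+9t_{19}-34r_5+21\delta_{29}&&(\varepsilon=-1).
\end{aligned}$$
After these substitutions, consider in order
$$\mathrm{Re}\,\Sigma_{-1},\quad\mathrm{Re}\,\Sigma_2,\quad\mathrm{Re}\,\Delta_0,\quad\mathrm{Im}\,\Sigma_2,\quad\mathrm{Im}(\Delta_0-\Delta_1),\quad\mathrm{Im}(6\Delta_0+\Delta_1),\quad\mathrm{Re}\,\Sigma_1.$$
Up to nonzero scalars, they are the rows of the matrices below, applied to $(1,d,r_3,a,b,t_{19},r_5,\delta_{29})$.

*The case $\varepsilon=-1$.* The matrix is
$$\begin{pmatrix}
-41&9&-3&9&-3&0&-1&1\\
-3492&144&-2&288&264&9&-44&72\\
3191&-990&-327&108&100&-216&19&43\\
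-50&-18&-12&90&58&-9&2&-2\\
3504&396&808&-822&-678&135&4&30\\
607&189&610&-930&-442&99&-15&8\\
6917&-486&-989&-132&-44&-54&89&-131
\end{pmatrix}.$$
Rows 1, 4, 2 and 7 give, in turn, $\delta_{29}$ and
$$9t_{19}=-132-18r_3+108a+52b,\quad r_5=24+18d-7r_3+9a-19b,\quad9d=190-140r_3+3a+7b.$$
Rows 6, 5 and 3 then become
$$125r_3+24a+56b=175,\qquad1109r_3-108a-12b=1915,\qquad120a+120b-193r_3=205.$$
So $(r_3,a,b)=(1940,\,11779,\,-7791)/508$ and $d=-16190/381$. But then $|c(\sqrt5)|=5\sqrt3\,|d|>300$, contrary to (1). This case does not occur.

*The case $\varepsilon=+1$.* The first six rows suffice:
$$\begin{pmatrix}
123&-27&-39&57&77&0&3&1\\
-1052&-288&118&1756&228&75&52&16\\
-57&-558&-123&888&128&0&51&19\\
426&486&276&-522&-250&27&-30&22\\
148&-396&-248&918&534&-9&52&-2\\
79&-27&-62&30&70&-9&1&0
\end{pmatrix}.$$
For every $d$, one solution is
$$r_3=1-2d,\quad a=\tfrac32,\quad b=-\tfrac32-d,\quad t_{19}=4d-6,\quad r_5=9d-11,\quad\delta_{29}=-21-d.\tag6$$
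To see that it is the only one, delete the first two columns. Rows 1, 3 and 6 eliminate $\delta_{29}$, $r_5$ and $t_{19}$. Rows 5 and 4 become
$$178r_3=27a+383b,\qquad1918r_3=11(27a+383b),$$
so $r_3=27a+383b=0$. Row 2 becomes $4159a=18989b$, so $a=b=0$. By Proposition 2.5(i), a newform is therefore determined by $d$.

**Conclusion.** Relation (1) for $c(5)$ reads $r_5=25-3d^2$. Comparing with (6) gives
$$d^2+3d-12=0,\qquad d=\tfrac12(-3\pm\sqrt{57}).$$
So there are at most two newforms, and we have shown that there is at least one. Since $\sqrt{57}\notin H$, the action of $\mathrm{Aut}(\mathbf C/H)$ produces a second, and $\dim\mathcal S=2$.

The stabilizer of either newform $f_\pm$ is $\mathrm{Aut}(\mathbf C/H(\sqrt{57}))$, and $H(\sqrt{57})=H(\sqrt{-19})$. The forms $f_++f_-$ and $(f_+-f_-)/\sqrt{57}$ are a basis with coefficients in $H$.

Finally, the local component of $f_\pm$ at 2 has conductor $(2)$ and unramified central character, so it is a twist of the Steinberg representation. A representation induced from a Hecke character has no such component. Hence neither form has CM. ∎

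This proves the Main Theorem.

**Remark 3.2.** The values of $c(2)$ and $c(\sqrt5)$ above, and the value $c(3)=9\omega^2(1-2d)$ given by (6), agree with the table in [MS]. The proof verifies that (3) and (4) have a nonzero solution. It does not explain why this happens at level 14.
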